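\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\av}{\mathsf A}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\seed}{\mathtt{seed}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\define}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Self-simulation preserving invariant measures and minimality}
\author{Claude}
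\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every effectively closed action of a direct product of two finitely generated non-amenable groups is a factor of a subshift of finite type to which all of its invariant probability measures lift. The same holds for $\operatorname{SL}_n(\ZZ)$ and $\operatorname{Aut}(F_n)$ with $n\geq5$, for braid groups on at least seven strands, and for Thompson's group $V$.

For $F_2\times F_2$ and the groups commensurable with it, we further show that every minimal effectively closed action is a factor of a minimal subshift of finite type. For free actions of a product of two free groups of rank at least five, the extension can be chosen with exactly the same simplex of invariant measures as the action. These results answer, for the groups in question, two questions of Barbieri, Sablik and Salo.

\medskip
\noindent\emph{Keywords:} subshifts of finite type, effectively closed actions, non-amenable groups, invariant measures, minimality.

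\noindent\emph{MSC2020:} 37B10, 37B05, 37A15, 20F10.
\end{abstract}

\maketitle

\section{Introduction}

Simulation theorems assert that objects with a finite description already contain every object which an algorithm can describe. Their model is Higman's embedding theorem for groups. In dynamics, Hochman~\cite{Hochman} proved that each effectively closed $\ZZ$-action on a zero-dimensional space is a factor of a subaction of a $\ZZ^3$-subshift of finite type (SFT). For subshifts, two dimensions suffice~\cite{AS,DRS}.

Barbieri, Sablik and Salo~\cite{BSS} discovered that some groups need no extra dimension. They call a finitely generated group \define{self-simulable} if each of its effectively closed actions is a factor of an SFT on the same group, and they prove that a direct product of two finitely generated non-amenable groups has this property. Later work has found a geometric obstruction~\cite{BBSS} and has determined which graph products of infinite groups are self-simulable~\cite{BlotSalo}.

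Such a theorem is most useful when the SFT inherits the dynamics of the action it simulates. Over amenable groups invariant measures lift through every factor map, and Durand and Romashchenko~\cite{DR} showed that minimal effective $\ZZ$-subshifts can be simulated by minimal $\ZZ^2$-SFTs. The construction of~\cite{BSS} loses both features. Its configurations encode a paradoxical decomposition of the group, so it carries no invariant probability measure even when the simulated action is a single point. It also contains limits of computation zones whose contents are uncontrolled. The first two questions of~\cite{BSS} ask whether this can be repaired: can the extension of a minimal action be minimal (Question~9.1), and can an invariant measure be lifted to the extension (Question~9.2)?

In this article we give a different proof of self-simulation which addresses both questions.

\begin{definition}
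A finitely generated group $\Gamma$ is \define{measurably self-simulable} if for every effectively closed action $\Gamma\curvearrowright X$ there are a $\Gamma$-SFT $Z$ and a factor map $\pi\colon Z\to X$ which admits a \define{relatively invariant measure}. This is a Borel family $(\lambda_x)_{x\in X}$ of probability measures on $Z$ with $\lambda_x(\pi^{-1}(x))=1$ and $\lambda_{gx}=g\lambda_x$ for all $x\in X$ and $g\in\Gamma$.
\end{definition}

In this situation every invariant probability measure $\nu$ on $X$ is the image of the invariant probability measure $\int\lambda_x\,d\nu(x)$ on $Z$.

\begin{theorem}\label{thm:measure}
The direct product of two finitely generated non-amenable groups is measurably self-simulable.
\end{theorem}

A point of $X$ holds infinitely many symbols, and the SFT has to record one such point at every group element. Giving each element its own infinite storage area is incompatible with an invariant measure. We therefore never write these symbols anywhere. The proof has three ingredients.

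\begin{itemize}
\item The symbols are recovered as \emph{differences} of the symbols of the configuration. As in the Ornstein--Weiss map~\cite{OW}, arbitrary differences can be prescribed along the edges of a forest. The solutions form an affine space, which has a canonical uniform measure.
\item In a direct product, finitely many rules can force a configuration to unfold into an array indexed by $\Gamma\times\ZZ^2$. The mechanism is that of Mihailova's fibre products~\cite{Mihailova}. The two additional coordinates are used for computation.
\item Tiling constraints are quadratic equations, and the second difference of a quadratic form along a line depends only on the slope of the line. This lets us test the hidden symbols without displaying them. The idea of computing on values hidden in polynomials comes from secret sharing and multiparty computation~\cite{Shamir,BGW}.
\end{itemize}

Following~\cite{BSS}, a subgroup $\Delta\leqslant\Gamma$ is \define{mediated} if $\Delta\cap t\Delta t^{-1}$ is non-amenable for every $t$ in some finite generating set of $\Gamma$. The extension theorem of~\cite{BSS} has the following counterpart.

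\begin{theorem}\label{thm:mediated}
A finitely generated and recursively presented group which contains a mediated, measurably self-simulable subgroup is measurably self-simulable.
\end{theorem}

When both factors are free groups, the ambiguity in our encoding can be described completely. We can then arrange that the dynamics randomizes it.

\begin{theorem}\label{thm:unique}
Let $\Gamma=F_k\times F_l\times\Lambda$, where $k,l\geq5$ and $\Lambda$ is a finitely generated, possibly trivial, group with decidable word problem. For every free effectively closed action $\Gamma\curvearrowright X$ there are a $\Gamma$-SFT $Z$ and a factor map $\pi\colon Z\to X$ with a relatively invariant measure such that:
\begin{enumerate}
\item $\pi$ induces a bijection between the invariant probability measures of $Z$ and those of $X$;
\item if $X$ is minimal, then so is $Z$.
\end{enumerate}
\end{theorem}

For minimal actions the assumptions on freeness and rank can be dropped.

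\begin{theorem}\label{thm:minimal}
Let $\Gamma$ be commensurable with $F_2\times F_2\times\Lambda$, where $\Lambda$ is finitely presented and residually finite, possibly trivial. Every minimal effectively closed action of $\Gamma$ is a factor of a minimal, strongly aperiodic $\Gamma$-SFT, through a factor map which admits a relatively invariant measure.
\end{theorem}

In particular, a minimal subshift on $F_2\times F_2$ is a factor of a minimal SFT if and only if its language is decidable. The proof of Theorem~\ref{thm:unique} is in the spirit of Furstenberg's theorem on skew products~\cite{Furstenberg}. Because $X$ may have no invariant measure, we carry it out with uniform averages of translates, as in Powers' argument~\cite{Powers}.

These theorems answer Question~9.2 of~\cite{BSS} for all the groups in the main theorem of that paper and for their recursively presented mediated overgroups. They answer the minimal case of Question~9.1 for the groups in Theorem~\ref{thm:minimal}. We do not settle either question for an arbitrary self-simulable group, and we do not treat transitive actions.

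Section~\ref{sec:frames} introduces the forests and arrays used throughout. Theorems~\ref{thm:measure} and~\ref{thm:mediated} are proven in Sections~\ref{sec:main} and~\ref{sec:mediated}, and Theorems~\ref{thm:unique} and~\ref{thm:minimal} in Section~\ref{sec:minimal}. Section~\ref{sec:applications} collects applications and Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}

We write $\NN=\{1,2,\dots\}$, $\kk=\ZZ/3\ZZ$ and $\omega=e^{2\pi i/3}$. Actions are by homeomorphisms of nonempty compact metrizable spaces. A group $\Gamma$ acts on configurations by $(gz)(h)=z(g^{-1}h)$. A subshift is \define{strongly aperiodic} if this action is free.

\subsection{Effectively closed actions}

A set $X\subseteq A^\NN$, with $A$ finite, is \define{effectively closed} if its complement is a recursively enumerable union of cylinders. An action of a finitely generated group on such a set is \define{effectively closed} if the generators act by computable maps. In that case $\{(s^{-1}x)_{s\in S}:x\in X\}\subseteq(A^S)^\NN$ is effectively closed for every finite set $S$ of group elements. Up to conjugacy we may take $A=\kk$. By compactness, it is semi-decidable whether a given clopen set misses $X$.

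If the group is recursively presented, then a subshift defined by a recursively enumerable list of forbidden patterns is conjugate to an effectively closed action, and every sofic subshift is of this kind. We refer to~\cite[Section 2]{BSS} for these facts.

\subsection{Relatively invariant measures}

Relatively invariant measures were introduced by Glasner~\cite{Glasner}, who requires $x\mapsto\lambda_x$ to be continuous. We only require it to be Borel. If $Z\to Y$ and $Y\to X$ admit relatively invariant measures, then so does their composition: sample a point of $Y$ over $x$, and then a point of $Z$ over it.

Let $V$ be a finite-dimensional $\kk$-vector space and $I$ a countable set. A nonempty closed affine subspace of $V^I$ is a coset of a compact group, so it has a \define{uniform measure}, the translate of Haar measure.

\begin{lemma}\label{lem:affine}
Let $\Gamma$ act on $Y$ and permute $I$, and let $Z\subseteq Y\times V^I$ be closed and invariant. Let $Y_0\subseteq Y$ be an invariant Borel set over which every fibre $Z_y$ is a nonempty affine subspace. Then the uniform measure on $Z_y$ is a Borel and equivariant function of $y\in Y_0$.
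\end{lemma}

\begin{proof}
The marginal of this measure on a finite set of coordinates is uniform on the projection of $Z_y$. For each pattern, the set of $y$ for which it belongs to that projection is closed. This gives measurability. Equivariance holds because $\Gamma$ acts linearly on $V^I$.
\end{proof}

\section{Frames and folded fields}\label{sec:frames}

This section provides the structure which replaces the paradoxical subshift of~\cite{BSS}.

\subsection{Integrable frames}

Fix a set of \define{folding letters} $\sB=\{b_1,\bar b_1,\dots,b_r,\bar b_r\}$, with $r\geq2$, and a finite set $\sE$ of \define{edge letters}. Put
\[
\varphi(b_1)=(-1,0),\qquad\varphi(b_2)=(0,1),\qquad\varphi(b_i)=0\ \ (i>2),\qquad\varphi(\bar b_i)=-\varphi(b_i).
\]
Put $\varphi(e)=0$ for $e\in\sE$, and extend $\varphi$ additively to words.

A \define{frame} on a group $G$, with moves in a finite set $K\subseteq G$, is a configuration $\theta\in(K^{\sB\sqcup\sE})^G$. For a letter $e$ we write $g\cdot e=g\,\theta(g)(e)$, and for words we put $g\cdot(uv)=(g\cdot u)\cdot v$. These maps need not be bijective. The \define{graph} of $\theta$ is the multigraph on $G$ with one edge between $g$ and $g\cdot e$ for each pair $(g,e)$.

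Suppose that $G=F\times\Lambda$, where $F$ is free with basis $\{b_1,\dots,b_r\}\sqcup\sE$. The \define{standard frame} is given by right multiplication, with $\bar b_i$ read as $b_i^{-1}$. It is a fixed point of the shift.

\begin{definition}
A frame is \define{integrable} if the following holds. For every abelian group $M$ with an action $\sigma$ of $\ZZ^2$, and all maps $\eta_e\colon G\to M$ $(e\in\sE)$, there is $f\colon G\to M$ such that
\[
f(g\cdot b)=\sigma^{\varphi(b)}f(g)\quad(b\in\sB),\qquad f(g\cdot e)=f(g)+\eta_e(g)\quad(e\in\sE).
\]
\end{definition}

\begin{lemma}\label{lem:integrate}
A frame whose graph is a forest is integrable. The standard frame on $F\times\Lambda$ is integrable, and in that case the restriction $f|_\Lambda$ can be chosen arbitrarily and determines $f$.
\end{lemma}

\begin{proof}
Each equation prescribes a bijection between the possible values of $f$ at the two ends of an edge. In a forest we choose a value at one vertex of each component and propagate it. For the standard frame, the equations for $(g,b_i)$ and $(gb_i,\bar b_i)$ are equivalent. Once the latter are discarded, the graph consists of one Cayley tree of $F$ for each element of $\Lambda$.
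\end{proof}

To deal with groups which have no free subgroups we use random frames. We need the measurable Lov\'asz Local Lemma for Bernoulli shifts, which is based on the algorithm of Moser and Tardos~\cite{MT}.

\begin{theorem}[Bernshteyn~\cite{Bernshteyn}]\label{thm:LLL}
Let $G$ be a countably infinite group, $C$ a finite probability space, and $\Pr$ the product measure on $C^G$. Let $\mathcal B$ be a $G$-invariant family of events, each $B\in\mathcal B$ depending on a finite set of coordinates $\operatorname{dom}B$. Suppose that an invariant function $\chi\colon\mathcal B\to[0,1)$ satisfies
\[
\Pr(B)\leq\chi(B)\prod_{B'\in\mathcal B,\ \operatorname{dom}B'\cap\operatorname{dom}B\neq\varnothing}(1-\chi(B'))\qquad\text{for all }B\in\mathcal B.
\]
Then there is a measurable equivariant map from the Bernoulli shift $[0,1]^G$ to $C^G$ whose value almost surely avoids every $B\in\mathcal B$.
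\end{theorem}

The use of the Local Lemma to remove cycles in the next proposition is due to Kun; see the account in~\cite{BFK}. We include the short argument.

\begin{proposition}\label{prop:frames}
Let $\Sigma$ be a non-amenable subgroup of a countable group $G$. There are a finite set $K\subseteq\Sigma$ and a $G$-invariant probability measure on frames with moves in $K$ whose graph is almost surely a forest.
\end{proposition}

\begin{proof}
Let $L=|\sB\sqcup\sE|$. By Kesten's theorem~\cite{Kesten}, some finitely supported symmetric probability measure on $\Sigma$ has convolution norm less than $1$. A convolution power $p$ of it has norm at most $1/(12L)$, so that $p^{*n}(1)\leq(12L)^{-n}$ for all $n$. Let $K$ be the support of $p$, and let the variables $\theta(g)(e)$ be independent with law $p$.

A bad event of length $n\geq1$ prescribes $n$ of these variables in such a way that the corresponding edges form a cycle. Loops and pairs of parallel edges count as cycles. Such an event depends on at most $n$ group elements. A cycle through $g$ is described by a closed walk from $g$, together with a letter and an orientation for each step. Since $p$ is symmetric, the probabilities of the bad events of length $n$ whose cycle contains $g$ add up to at most $(2L)^np^{*n}(1)\leq6^{-n}$.

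For $B$ of length $n$ put $\chi(B)=2^n\Pr(B)$. For each $g$, the sum of $\chi$ over the events depending on $g$ is at most $\sum_n3^{-n}=1/2$. Hence the product of $1-\chi$ over these events is at least $1/2$. The product in Theorem~\ref{thm:LLL} is thus at least $2^{-n}$, and the theorem applies.
\end{proof}

\subsection{Folded fields}

Let $\Gamma=\Gamma_1\times\Gamma_2$. Let $\theta$ be a frame on $\Gamma_1$ with letters $\sB\sqcup\sE$, and $\theta'$ a frame on $\Gamma_2$ with letters $\sB'\sqcup\sE'$. We call unprimed letters \define{horizontal} and primed letters \define{vertical}. They act on the first and on the second coordinate of $\Gamma$, respectively.

A \define{field} is a map $f$ from $\Gamma\times\ZZ^2$ to a finite-dimensional $\kk$-vector space. The group $\Gamma$ shifts fields through the first variable. For a word $u$, an element $s\in\Gamma$, a vector $\delta\in\ZZ^2$ and an edge letter $e$, define operators by
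\begin{gather*}
(uf)(g,\gamma)=f(g\cdot u,\gamma),\qquad(sf)(g,\gamma)=f(gs,\gamma),\\
(\sigma^\delta f)(g,\gamma)=f(g,\gamma+\delta),\qquad\partial_ef=ef-f.
\end{gather*}
Note that $(uv)f=u(vf)$. Horizontal operators are those built from horizontal letters and elements of $\Gamma_1$, and vertical operators are defined likewise. Horizontal operators commute with vertical ones, and $\sigma$ commutes with both. For $g_2\in\Gamma_2$, the \define{row} $f[g_2]$ is the function $(g_1,\gamma)\mapsto f((g_1,g_2),\gamma)$.

\begin{definition}
A field $f$ is \define{horizontally folded} if $bf=\sigma^{\varphi(b)}f$ for all $b\in\sB$. It is \define{vertically folded} if the same holds for all $b\in\sB'$, and \define{doubly folded} if both conditions hold.
\end{definition}

A field which is folded in either direction is determined by the configuration $f_0=f(\cdot,0)$, because $f(\cdot,\gamma)=uf_0$ for any word $u$ in the relevant folding letters with $\varphi(u)=\gamma$. Being folded in one direction is not given by finitely many rules on $f_0$, but being doubly folded is.

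\begin{lemma}\label{lem:folded}
There is a finite set of pairs of words $(u,v)$, independent of the frames, such that a configuration $f_0$ extends to a doubly folded field if and only if $uf_0=vf_0$ for each of these pairs.
\end{lemma}

\begin{proof}
For each $b\in\sB$ take a pair $(b,v_b)$, where $v_b$ is a word over $\sB'$ with $\varphi(v_b)=\varphi(b)$. Do the same with the roles of $\sB$ and $\sB'$ exchanged. Add a finite set of defining relations for the monoid $\ZZ^2$ over the generators $\sB$. The resulting conditions are clearly necessary.

Suppose that $f_0$ satisfies them. For every word $p$ over $\sB$ there is a word $p'$ over $\sB'$ with $pf_0=p'f_0$. This follows by induction from $pbf_0=pv_bf_0=v_bpf_0$. Hence, if $(u,v)$ is a defining relation and $o,p$ are words over $\sB$, then
\[
oupf_0=p'ouf_0=p'ovf_0=ovpf_0.
\]
So for a word $u$ over $\sB$, the configuration $uf_0$ depends only on $\varphi(u)$. Call it $f(\cdot,\varphi(u))$. The field $f$ is horizontally folded by construction. It is vertically folded because $b'uf_0=ub'f_0=uv_{b'}f_0$ for $b'\in\sB'$.
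\end{proof}

\section{Measurably self-simulable groups}\label{sec:main}

In this section we prove Theorem~\ref{thm:measure}. Let $\Gamma=\Gamma_1\times\Gamma_2$ with both factors finitely generated and non-amenable, and let $\Gamma\curvearrowright X\subseteq\kk^\NN$ be effectively closed. Fix finite symmetric generating sets $S_1\ni1$ of $\Gamma_1$ and $S_2$ of $\Gamma_2$, and put $S=S_1\cup S_2$.

We first describe $X$ as the set of fields which solve finitely many linear and quadratic equations. We then hide these fields inside doubly folded ones.

\subsection{The message of a point}

\begin{lemma}\label{lem:tiles}
There are a finite set $A$ of Wang tiles, a tile $\seed\in A$ and maps $\inp_s\colon A\to\kk$ $(s\in S)$ with the following property. The valid tilings $t\colon\ZZ^2\to A$ with $t(0)=\seed$ are in continuous bijection with $X$, and the tiling $t^x$ associated to $x$ satisfies
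\[
\inp_s(t^x(\gamma))=\begin{cases}(s^{-1}x)_n&\text{if }\gamma=(n,0)\text{ with }n\geq1,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
This is the classical encoding of a Turing machine by Wang tiles, in the form given in~\cite[Section 5.1]{BSS}. Take a deterministic machine which halts exactly on the infinite inputs outside $\{(s^{-1}x)_{s\in S}:x\in X\}$, and omit the tiles carrying its halting state. A tiling of the first quadrant with the seed at the origin displays an input on its bottom row and is determined by it. The inputs which occur are those on which the machine runs forever. Let $\inp_s$ read the $s$-component of the input symbol on the input tiles, and let it vanish on all other tiles.

Give the outer sides of the quadrant a colour which appears on no top or right side, and add one tile with this colour on all four sides. The new tile is forced everywhere outside the quadrant and cannot occur inside it.
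\end{proof}

For $x\in X$ define the scalar field
\begin{equation}\label{eq:beta}
\beta_x(g,\gamma)=\begin{cases}(g^{-1}x)_n&\text{if }\gamma=(n,0)\text{ with }n\geq1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $I=\{*\}\sqcup S_1$ and $J=I\sqcup A$. The \define{message} of $x$ is the field $m=m_x$ with values in $\kk^J$ whose coordinates are
\[
m_*=\beta_x,\qquad m_s=s\beta_x\quad(s\in S_1),\qquad m_\tau(g,\gamma)=\begin{cases}1&\text{if }t^{g^{-1}x}(\gamma)=\tau,\\0&\text{otherwise}\end{cases}\quad(\tau\in A).
\]
The map $x\mapsto m_x$ is continuous, injective and equivariant.

For an arbitrary field $m$ with values in $\kk^J$, put $|m|=\sum_{\tau\in A}m_\tau$ and $\iota_s(m)=\sum_{\tau\in A}\inp_s(\tau)m_\tau$. Let $\bQ(m)$ be the field whose coordinates are the following expressions, where $\delta\in\{(1,0),(0,1)\}$ and products are pointwise:
\begin{enumerate}
\item[(Q1)] $m_\tau m_{\tau'}$, for distinct $\tau,\tau'\in A$;
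\item[(Q2)] $m_\tau\,\sigma^\delta m_{\tau'}$, whenever $\tau'$ may not be placed next to $\tau$ in direction $\delta$;
\item[(Q3)] $(|m|-\sigma^\delta|m|)^2$;
\item[(Q4)] $(m_*-\iota_1(m))^2$, as well as $(m_s-\iota_s(m))^2$ for $s\in S_1$ and $(sm_*-\iota_s(m))^2$ for $s\in S_2$.
\end{enumerate}
Let $P$ be the finite set indexing these coordinates. The map $\bQ$ is homogeneous quadratic, and the only operators it involves are $\sigma$ and vertical ones.

\begin{lemma}\label{lem:message}
A field $m$ is the message of a point of $X$ if and only if $\bQ(m)=0$, $m_s=sm_*$ for all $s\in S_1$, and $m_\seed(g,0)=1$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Messages satisfy these conditions. Conversely, (Q1) and the condition on the seed give $|m|(g,0)=1$, so $|m|=1$ everywhere by (Q3). By (Q1), at each $(g,\gamma)$ there is a tile $t(g,\gamma)$ whose coordinate is $1$, and the other tile coordinates vanish. By (Q2), each $t(g,\cdot)$ is a valid tiling, so it equals $t^{x_g}$ for some $x_g\in X$. The remaining conditions give
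\[
\inp_s(t(g,\gamma))=m_*(gs,\gamma)=\inp_1(t(gs,\gamma))\qquad(s\in S).
\]
Thus $x_{gs}=s^{-1}x_g$. Hence $x_g=g^{-1}x_1$ for all $g$, and $m=m_{x_1}$.
\end{proof}

\subsection{The subshift}

Take $\sE=\{a_+,a_-,c\}$ and $\sE'=\{a',c'\}$. Write $\partial_\pm=\partial_{a_\pm}$, $b=b_1$ and $b'=b'_1$. The following identity is the reason why nonlinear constraints can be checked.

\begin{lemma}\label{lem:polar}
If $\partial_+y=m$ and $\partial_-y=-m$, then $(\partial_++\partial_-)\bQ(y)=2\bQ(m)$.
\end{lemma}

\begin{proof}
We have $a_\pm y=y\pm m$ and $a_\pm\bQ(y)=\bQ(a_\pm y)$. The left-hand side therefore equals $\bQ(y+m)+\bQ(y-m)-2\bQ(y)=2\bQ(m)$.
\end{proof}

Choose sets of moves on $\Gamma_1$ and $\Gamma_2$ by Proposition~\ref{prop:frames}, and let $\Omega$ be the set of all pairs of frames $(\theta,\theta')$ with these moves. We regard $\theta$ as constant along $\Gamma_2$ and $\theta'$ as constant along $\Gamma_1$, so that $\Omega$ is a $\Gamma$-SFT. It carries an invariant probability measure under which both frames are almost surely integrable. If both groups have standard frames, we may instead let $\Omega$ consist of that single pair. This is the choice we make in Section~\ref{sec:minimal}.

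Fix an injection $d\colon J\sqcup P\to\NN$. For a field $y$ with values in $\kk^J$, let $\zeta(y)$ be the field with values in $\kk^{J\sqcup P}$ given by
\[
\zeta(y)_j=\begin{cases}0&\text{if }j\in I,\\(b')^{2d(j)}y_*&\text{if }j\in A,\\(b')^{2d(j)}y_*+(b')^{2d(j)+1}y_1&\text{if }j\in P.\end{cases}
\]
Here $y_1$ is the coordinate indexed by $1\in S_1$.

\begin{definition}\label{def:Z}
Let $Z$ be the set of triples $(\theta,\theta',w)$ where $(\theta,\theta')\in\Omega$ and $w=(w_J,w_P)$ is a doubly folded field with values in $\kk^J\times\kk^P$ which satisfies the rules below. We write $y=\partial_{a'}w_J$.
\begin{enumerate}
\item[(H1)] $(\partial_++\partial_-)w=0$.
\item[(H2)] $\partial_+w_s=s\,\partial_+w_*$ for $s\in S_1$.
\item[(H3)] $\partial_cw_*=0$, and $\partial_cw_j=b^{d(j)}\partial_+w_*$ for $j\in J\setminus\{*\}$.
\item[(V1)] $\partial_{a'}w_P=\bQ(y)$.
\item[(V2)] $\partial_{c'}w=\zeta(y)$.
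\item[(S)] $(\partial_+y_\seed)(g,0)=1$ for all $g\in\Gamma$.
\end{enumerate}
\end{definition}

Rules (H3) and (V2) are not needed for Theorem~\ref{thm:measure}. Their purpose will appear in Section~\ref{sec:minimal}.

\begin{proposition}\label{prop:sft}
The map $(\theta,\theta',w)\mapsto(\theta,\theta',w(\cdot,0))$ is a conjugacy from $Z$ onto a $\Gamma$-SFT.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:folded}, the configurations $w_0$ which extend to doubly folded fields are described by finitely many local rules. The extension is unique, and for fixed $\gamma$ the value $w(g,\gamma)$ is a local function of $w_0$ and the frames around $g$.

Rules (H1)--(H3) only apply horizontal operators to $w$, so both of their sides are vertically folded. Rules (V1) and (V2) only apply vertical operators, $\sigma$ and pointwise operations, so both of their sides are horizontally folded. Two fields folded in the same direction are equal as soon as they agree on $\Gamma\times\{0\}$. Thus each of these rules is equivalent to its restriction to $\gamma=0$, which is local. Rule (S) is local as well.
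\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}}

For $x\in X$, consider the following equations on a horizontally folded field $y$ with values in $\kk^J$:
\begin{equation}\label{eq:y}
\partial_+y=m_x,\qquad\partial_-y=-m_x,\qquad\partial_cy_*=0,\qquad\partial_cy_j=b^{d(j)}\beta_x\quad(j\neq*).
\end{equation}

\begin{claim}\label{claim:sound}
For every $(\theta,\theta',w)\in Z$ there is a unique $x\in X$ such that $y=\partial_{a'}w_J$ satisfies~\eqref{eq:y}.
\end{claim}

\begin{proof}
The field $y$ is horizontally folded. Put $m=\partial_+y$, and apply $\partial_{a'}$ to (H1)--(H3). This gives $\partial_-y=-m$, $m_s=sm_*$, $\partial_cy_*=0$ and $\partial_cy_j=b^{d(j)}m_*$ for $j\neq*$. By Lemma~\ref{lem:polar}, (V1) and (H1),
\[
2\bQ(m)=(\partial_++\partial_-)\bQ(y)=\partial_{a'}(\partial_++\partial_-)w_P=0.
\]
Together with (S), Lemma~\ref{lem:message} shows that $m=m_x$ for a unique $x$.
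\end{proof}

Let $\pi\colon Z\to X$ assign this point $x$ to $(\theta,\theta',w)$. Since $m_x=\partial_+\partial_{a'}w_J$, the map $\pi$ is continuous and equivariant.

Given $\theta$, let $\cH$ be the vector space of horizontally folded rows $\Gamma_1\times\ZZ^2\to\kk^{J\sqcup P}$ which satisfy (H1)--(H3). It is compact and invariant under $\sigma$.

\begin{claim}\label{claim:complete}
Let $x\in X$ and let $\theta,\theta'$ be integrable. The horizontally folded solutions $y$ of~\eqref{eq:y} form a nonempty affine space. For each such $y$, the fields $w$ with $(\theta,\theta',w)\in Z$ and $\partial_{a'}w_J=y$ form a nonempty affine space.
\end{claim}

\begin{proof}
Both sets are defined by affine equations. To find $y$, apply the integrability of $\theta$ to each row separately, with $M=(\kk^J)^{\ZZ^2}$.

Now fix $y$. The rows of $(y,\bQ(y))$ belong to $\cH$. Indeed, $y$ satisfies (H1)--(H3) by~\eqref{eq:y}. The field $\bQ(y)$ is horizontally folded, and it satisfies (H1) by Lemma~\ref{lem:polar}, because $\bQ(m_x)=0$. The rows of $\zeta(y)$ also belong to $\cH$. They satisfy (H1) because $y$ does, and (H2) and (H3) because $\zeta(y)$ vanishes on the coordinates in $I$ and $\partial_cy_*=0$.

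Apply the integrability of $\theta'$ with $M=\cH$ and
\[
\eta_{a'}(g_2)=(y,\bQ(y))[g_2],\qquad\eta_{c'}(g_2)=\zeta(y)[g_2].
\]
We obtain a vertically folded field $w$ whose rows lie in $\cH$, with $\partial_{a'}w=(y,\bQ(y))$ and $\partial_{c'}w=\zeta(y)$. Rule (S) follows from $\partial_+y=m_x$.
\end{proof}

In particular $\pi$ is onto. Define $\lambda_x$ as the law of the following random point of $\pi^{-1}(x)$. Choose $(\theta,\theta')$ according to the invariant measure on $\Omega$. Then choose $y$, and finally $w$, uniformly in the affine spaces of Claim~\ref{claim:complete}. By Lemma~\ref{lem:affine}, the family $(\lambda_x)$ is Borel and equivariant. In view of Proposition~\ref{prop:sft}, this proves Theorem~\ref{thm:measure}.\qed

\section{Extensions of measurably self-simulable groups}\label{sec:mediated}

As in~\cite[Section 6]{BSS}, the proof of Theorem~\ref{thm:mediated} lets adjacent cosets of the subgroup share a channel of infinite capacity. Here the channel is made of differences rather than disjoint paths.

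\begin{proof}[Proof of Theorem~\ref{thm:mediated}]
Let $\Delta\leqslant\Gamma$ be measurably self-simulable, and let $T$ be a finite generating set of $\Gamma$ such that $\Delta\cap t\Delta t^{-1}$ is non-amenable for each $t\in T$. Let $\Gamma\curvearrowright X\subseteq\kk^\NN$ be effectively closed.

We use frames on $\Gamma$ with one edge letter $a$. For a pair $p=(\theta,y)$, where $\theta$ is a frame and $y\in\kk^\Gamma$, put
\[
R_g(p)=\bigl(y(g\cdot ab_2^n)-y(g\cdot b_2^n)\bigr)_{n\geq1}\in\kk^\NN.
\]
Suppose that $\theta$ is integrable and that $x_g\in\kk^\NN$ is given for each $g\in\Gamma$. Then the configurations $y$ with $R_g(\theta,y)=x_g$ for all $g$ form a nonempty affine space. To find one, integrate with $M=\kk^{\ZZ^2}$, letting $\eta_a(g)$ take the value $(x_g)_n$ at $(0,n)$ for $n\geq1$ and $0$ elsewhere, and put $y(g)=f(g)(0)$.

For each $t\in T$, Proposition~\ref{prop:frames} gives an invariant random integrable frame with moves in a finite set $K_t\subseteq\Delta\cap t\Delta t^{-1}$. Let $W$ be the subshift of all families $(p_t)_{t\in T}$, where $p_t$ has moves in $K_t$, for which there is $x\in X$ with $R_g(p_t)=g^{-1}x$ for all $g$ and $t$. The map $W\to X$ is a factor map with a relatively invariant measure: choose the frames at random, and then the configurations uniformly. It remains to cover $W$.

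For $p=(\theta,y)$ define $p^t=(\theta^t,y^t)$ by
\[
y^t(g)=y(gt^{-1}),\qquad\theta^t(g)(e)=t^{-1}\,\theta(gt^{-1})(e)\,t.
\]
Then $R_g(p^t)=R_{gt^{-1}}(p)$. Moreover, $p_t^t$ has moves in $t^{-1}K_tt\subseteq\Delta$.

Let $W_\Delta$ be the $\Delta$-subshift of all families $(p_t,\bar p_t)_{t\in T}$ on $\Delta$, with moves in $K_t$ and $t^{-1}K_tt$ respectively, such that for each $g\in\Delta$ there is $x_g\in X$ with
\[
R_g(p_t)=x_g\quad\text{and}\quad R_g(\bar p_t)=tx_g\qquad\text{for all }t\in T.
\]
It is defined by a recursively enumerable list of forbidden patterns, and $\Delta$ is finitely generated and recursively presented. So there are a $\Delta$-SFT $Z_\Delta$ and a factor map $Z_\Delta\to W_\Delta$ with a relatively invariant measure.

A family $(p_t)_{t\in T}$ on $\Gamma$ lies in $W$ if and only if $(p_t,p_t^t)_{t\in T}$ restricts, on each left coset of $\Delta$, to a translate of a point of $W_\Delta$. Indeed, the latter condition says that $x_g=R_g(p_t)$ is a point of $X$ independent of $t$, and that $x_{gt^{-1}}=tx_g$ for all $g\in\Gamma$ and $t\in T$.

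Let $Z$ consist of the configurations on $\Gamma$ which carry a point of $Z_\Delta$ on each left coset of $\Delta$, and whose image $(p_t,\bar p_t)_{t\in T}$ satisfies the local rule $\bar p_t=p_t^t$. Then $Z$ is an SFT which factors onto $W$. Over a point of $W$, sample the cosets independently according to the relatively invariant measure of $Z_\Delta\to W_\Delta$. By $\Delta$-equivariance the resulting law does not depend on the choice of coset representatives. It is therefore a relatively invariant measure for $Z\to W$.
\end{proof}

\section{Minimal extensions}\label{sec:minimal}

We now prove Theorems~\ref{thm:unique} and~\ref{thm:minimal}. The SFT will be the one in Definition~\ref{def:Z}. The only new step in its construction is a preliminary change of coordinates on $X$.

\subsection{Tight extensions}

Let $\pi\colon Z\to X$ be a factor map with a relatively invariant measure such that $x\mapsto\lambda_x$ is continuous and the support of $\lambda_x$ is $\pi^{-1}(x)$. We regard functions on $X$ as functions on $Z$. For $f,f'\in C(Z)$ write
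\[
Ef(x)=\int f\,d\lambda_x,\qquad\langle f,f'\rangle_x=\int f\,\overline{f'}\,d\lambda_x,\qquad\|f\|_2=\sup_{x\in X}\langle f,f\rangle_x^{1/2}.
\]
An \define{average} is an operator $\av f=\sum_gc_g\,f\circ g$, where the $c_g$ are finitely many nonnegative rationals with sum $1$. Averages are closed under composition, commute with $E$, and do not increase $\|\cdot\|_2$ or $\|\cdot\|_\infty$.

\begin{definition}
The extension is \define{tight} if for every $f\in C(Z)$ with $Ef=0$ and every $\varepsilon>0$ there is an average $\av$ with $\|\av f\|_\infty<\varepsilon$.
\end{definition}

\begin{lemma}\label{lem:tight}
If the extension is tight, then every invariant probability measure $\mu$ on $Z$ equals $\int\lambda_x\,d(\pi\mu)(x)$. If in addition $X$ is minimal, then $Z$ is minimal.
\end{lemma}

\begin{proof}
For $f\in C(Z)$ and any average $\av$ we have $\int(f-Ef)\,d\mu=\int\av(f-Ef)\,d\mu$. The right-hand side can be made arbitrarily small, which proves the first statement.

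Let $X$ be minimal and let $f\geq0$ be continuous and nonzero. Then $Ef\geq0$ is continuous and nonzero, so there are an average $\av_1$ and $\delta>0$ with $\av_1Ef\geq\delta$. Choose $\av_2$ with $\|\av_2\av_1(f-Ef)\|_\infty<\delta$. Then $\av_2\av_1f>0$ everywhere, so every orbit meets $\{f>0\}$.
\end{proof}

We shall obtain small averages by iterating the next estimate.

\begin{lemma}\label{lem:contract}
Let $f\in C(Z)$ and $h_1,\dots,h_M\in\Gamma$. Suppose that for each $x\in X$ there is $i$ with $\operatorname{Re}\langle f\circ h_i^{-1},f\rangle_x\leq0$. Then
\[
\Bigl\|\frac1{M+1}\Bigl(f+\sum_{i=1}^Mf\circ h_i^{-1}\Bigr)\Bigr\|_2\leq\frac{M-1+\sqrt2}{M+1}\,\|f\|_2.
\]
\end{lemma}

\begin{proof}
In $L^2(\lambda_x)$ each of the $M+1$ summands has norm at most $\|f\|_2$, and two of them have a sum of norm at most $\sqrt2\|f\|_2$.
\end{proof}

\subsection{Generic coordinates}

Until the end of Section~\ref{sec:proofunique}, let $\Gamma$ and $X$ be as in Theorem~\ref{thm:unique}. Write $\Gamma_1=F\times\Lambda$ and $\Gamma_2=F'$. We name the basis of $F$ as $b_1,\dots,b_r,a_+,a_-,c$ and the basis of $F'$ as $b'_1,\dots,b'_{r'},a',c'$, where $r,r'\geq2$, and we use the standard frames. Let $H=\langle b_1,\dots,b_r\rangle$ and $H'=\langle b'_1,\dots,b'_{r'}\rangle$. The map $\varphi$ defines homomorphisms from $F$ and $F'$ to $\ZZ^2$, which are already onto on $H$ and $H'$. Denote their kernels by $N\leqslant F$ and $N'\leqslant F'$.

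If $f$ is horizontally folded, $q\in H$ and $e\in\sE$, then
\begin{equation}\label{eq:cocycle}
f(gqeq^{-1},\gamma)-f(g,\gamma)=(\partial_ef)(gq,\gamma-\varphi(q)).
\end{equation}
Indeed, $f(gqeq^{-1},\gamma)=f(gqe,\gamma-\varphi(q))$ and $f(g,\gamma)=f(gq,\gamma-\varphi(q))$. The same formula holds vertically. By~\eqref{eq:y}, moving by $qeq^{-1}$ therefore changes $y$ by an amount which can be read from far-away coordinates of points in the orbit of $x$. We will choose those coordinates so as to produce cancellation.

A \define{horizontal test} is a pair $(e,\alpha)$, where $e\in\{a_+,c\}$ and $\alpha\colon\Gamma\times\ZZ^2\to\kk$ is nonzero, finitely supported, and vanishes at $(g,\gamma)$ unless $g$ commutes with $b$. For $q\in H$ put
\[
h_q=qeq^{-1}\in N,\qquad T_q(x)=\sum_{g,\gamma}\alpha(g,\gamma)\,\beta_x(qg,\gamma-\varphi(q)).
\]
A \define{vertical test} is defined in the same way, using $e\in\{a',c'\}$, $b'$, $H'$ and $N'$.

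\begin{definition}
The coordinates of $X\subseteq\kk^\NN$ are \define{generic} if each test has a number $M$ with the following property. For every locally constant $u\colon X\to\QQ(\omega)$ and every $R\in\NN$ there are $q_1,\dots,q_M$ (in $H$ or $H'$, according to the test) with $|\varphi(q_i)|\geq R$ such that
\[
\min_{1\leq i\leq M}\operatorname{Re}\Bigl(u(h_{q_i}^{-1}x)\,\overline{u(x)}\,\omega^{T_{q_i}(x)}\Bigr)\leq0\qquad\text{for all }x\in X.
\]
\end{definition}

\begin{lemma}\label{lem:generic}
Every free effectively closed action of $\Gamma$ is conjugate to an effectively closed action with generic coordinates.
\end{lemma}

\begin{proof}
We construct a uniformly computable sequence of functions $\xi_n\colon X\to\kk$ which includes all the original coordinates, in computable positions. Then $x\mapsto(\xi_n(x))_n$ is a conjugacy onto an effectively closed action. In the new coordinates, $\beta_x(g,(n,0))=\xi_n(g^{-1}x)$. We describe how to handle horizontal tests, as vertical ones are symmetric.

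Given a test, fix $(g_0,\gamma_0)$ in the support of $\alpha$ and $q_0\in H$ with $\varphi(q_0)=\gamma_0$. Let $D=\{g:\alpha(g,\gamma_0)\neq0\}$, and write $\hat g=q_0gq_0^{-1}$. As the action is free, there is a partition of $X$ into cylinders $W_1,\dots,W_M$ such that
\begin{equation}\label{eq:separated}
\hat g^{-1}W_i\cap\hat g_0^{-1}W_i=\varnothing\qquad\text{for all }i\text{ and all }g\in D\setminus\{g_0\}.
\end{equation}
This condition is semi-decidable, so such a partition can be found by search. The number $M$ depends only on the test.

A \emph{task} consists of a test, a function $u$ given by a finite table in the original coordinates, a number $R$, and an index $i\leq M$. Since $\Gamma$ has decidable word problem, the tasks can be enumerated. We perform them in turn, and after each one we append the next original coordinate to our sequence.

Suppose that $\xi_1,\dots,\xi_{n_0}$ have been defined when we reach a task. Let $\rho$ be an integer which bounds $|\gamma-\gamma_0|$ on the support of $\alpha$. Choose $n>n_0+\rho$ so large that $q=q_0b^n$ satisfies $|\varphi(q)|\geq R$. Put $\xi_{n'}=0$ for all $n'\neq n$ with $n_0<n'\leq n+\rho$. We have $\gamma-\varphi(q)=\gamma-\gamma_0+(n,0)$, and $qgq^{-1}=\hat g$ for $g\in D$ because $g$ commutes with $b$. Hence, however $\xi_n$ is chosen,
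\[
T_q(x)=\sum_{g\in D}\alpha(g,\gamma_0)\,\xi_n(q^{-1}\hat g^{-1}x).
\]

Let $\vartheta(x)$ be the first element of $\kk$ for which $\operatorname{Re}(u(h_q^{-1}x)\overline{u(x)}\omega^{\vartheta(x)})\leq0$. It exists because the three real parts add up to zero, and it is computable from $x$ because they are rational. Let $\xi_n$ vanish outside $q^{-1}\hat g_0^{-1}W_i$, and put
\[
\xi_n(q^{-1}\hat g_0^{-1}x)=\alpha(g_0,\gamma_0)^{-1}\vartheta(x)\qquad(x\in W_i).
\]
By~\eqref{eq:separated}, we have $T_q=\vartheta$ on $W_i$. Taking $q_i=q$ for each $i$ gives the required inequality on all of $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}\label{sec:proofunique}

By Lemma~\ref{lem:generic} we may assume that the coordinates of $X$ are generic. Let $Z$ be given by Definition~\ref{def:Z} with the standard frames. By Proposition~\ref{prop:sft} and Lemma~\ref{lem:tight}, it suffices to show that $Z\to X$ is tight.

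Let $Y$ be the space of pairs $(x,y)$ where $y$ is a horizontally folded solution of~\eqref{eq:y}. The map $\pi$ factors as $Z\to Y\to X$. Let $y^\circ$ be the restriction of $y$ to $(\Lambda\times F')\times\ZZ^2$, and let $w^\circ=w[1]$. By Lemma~\ref{lem:integrate} and the proof of Claim~\ref{claim:complete}, these restrictions give homeomorphisms
\[
Y\cong X\times(\kk^J)^{(\Lambda\times F')\times\ZZ^2},\qquad Z\cong Y\times\cH.
\]
Under $\lambda_x$, the entries of $y^\circ$ are independent and uniform, and $w^\circ$ is uniform in $\cH$ and independent of $y^\circ$. In particular $\lambda_x$ is continuous in $x$ and fully supported on the fibre. Also, the rows of $y$ are independent under $\lambda_x$, since each depends only on $x$ and on the entries of $y^\circ$ in that row.

\begin{claim}\label{claim:Y}
The extension $Y\to X$ is tight.
\end{claim}

\begin{proof}
For a nonzero continuous linear functional
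\[
\ell(y^\circ)=\sum_{j,g,\gamma}\ell_j(g,\gamma)\,y_j(g,\gamma)\qquad(g\in\Lambda\times F'),
\]
let $\mathcal A_\ell$ be the space of functions $u(x)\,\omega^{\ell(y^\circ)}$ with $u\colon X\to\QQ(\omega)$ locally constant. Finite sums of such functions are uniformly dense in the kernel of $E$. On $\mathcal A_\ell$ the norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ agree.

Two solutions of~\eqref{eq:y} over the same $x$ differ by a field $v$ with $v(gh,\gamma)=v(g,\gamma+\varphi(h))$ for $h\in F$. So for $h\in N$, the difference $(h^{-1}y)^\circ-y^\circ$ is a continuous function of $x$ alone. It follows that averages over elements of $N$ preserve each space $\mathcal A_\ell$.

We associate a horizontal test to $\ell$. If $\ell_j\neq0$ for some $j\neq*$, take $e=c$ and put $\alpha(b^{d(j)}g,\gamma)=\ell_j(g,\gamma)$ for $j\neq*$, with $\alpha=0$ elsewhere. Otherwise take $e=a_+$ and $\alpha=\ell_*$. In both cases~\eqref{eq:cocycle} and~\eqref{eq:y} give
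\[
\ell((h_q^{-1}y)^\circ)=\ell(y^\circ)+T_q(x).
\]
Thus $f=u\,\omega^{\ell(y^\circ)}$ satisfies $\langle f\circ h_q^{-1},f\rangle_x=u(h_q^{-1}x)\overline{u(x)}\omega^{T_q(x)}$.

By genericity and Lemma~\ref{lem:contract}, some average over $N$ reduces the norm of $f$ by a factor less than $1$ which depends only on $\ell$. The result lies in $\mathcal A_\ell$ again, so we can iterate until the norm is as small as we wish. For a finite sum of such functions, we treat the summands one after another. Later averages do not increase the norms of the summands already treated.
\end{proof}

For a nonzero continuous linear functional $\ell$ on $\cH$, let $\mathcal A'_\ell$ be the space of functions $U(x,y)\,\omega^{\ell(w^\circ)}$ with $U\colon Y\to\QQ(\omega)$ locally constant. Two points of $Z$ over the same point of $Y$ differ by a field $v$ with $v[h]=\sigma^{\varphi(h)}v[1]$ for $h\in F'$. As before, averages over $N'$ preserve $\mathcal A'_\ell$.

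\begin{claim}\label{claim:L2}
For every $f\in\mathcal A'_\ell$ and $\varepsilon>0$ there is an average $\av$ over $N'$ with $\|\av f\|_2<\varepsilon$.
\end{claim}

\begin{proof}
We begin by describing the rows of $y_I=(y_j)_{j\in I}$. Given $\rho\colon\Gamma_1\times\ZZ^2\to\kk$ and $\kappa\colon\Lambda\times\ZZ^2\to\kk^I$, let $\Phi=\Phi(\rho,\kappa)$ be the horizontally folded row with values in $\kk^I$ which extends $\kappa$ and satisfies
\[
\partial_\pm\Phi_*=\pm\rho,\qquad\partial_\pm\Phi_s=\pm s\rho,\qquad\partial_c\Phi_*=0,\qquad\partial_c\Phi_s=b^{d(s)}\rho\qquad(s\in S_1).
\]
By Lemma~\ref{lem:integrate}, the map $\Phi$ is well defined, continuous and linear, it commutes with $\sigma$, and its image is the projection of $\cH$ to the coordinates in $I$. Moreover,
\[
y_I[g_2]=\Phi(\beta_x[g_2],y_I^\circ[g_2]).
\]

Let $\cC$ be the space of horizontally folded scalar rows which satisfy (H1), and let $\cC_0\subseteq\cC$ be the kernel of $\partial_c$. The image of $\Phi_*$ is $\cC_0$. Since $\partial_c\Phi_1=b^{d(1)}\rho$ is arbitrary, $\cC_0$ and the image of $\Phi_1$ together span $\cC$. Finally, the subspace of $\cH$ on which the coordinates in $I$ vanish is $\cH_0=\cC_0^A\times\cC^P$.

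Put $e=c'$ if $\ell$ is nonzero on $\cH_0$, and $e=a'$ otherwise. For $q\in H'$ and $h_q=qeq^{-1}$, formula~\eqref{eq:cocycle} gives
\[
\ell((h_q^{-1}w)^\circ)=\ell(w^\circ)+L_q,\qquad\text{where }L_q=\ell\bigl(\sigma^{-\varphi(q)}(\partial_ew)[q]\bigr).
\]
We assert that there are finitely many continuous linear functionals $\Psi_i$, independent of $q$ and not all zero, such that
\begin{equation}\label{eq:L}
L_q=\sum_i\Psi_i\bigl(\sigma^{-\varphi(q)}\beta_x[q(b')^i],\ \sigma^{-\varphi(q)}y_I^\circ[q(b')^i]\bigr).
\end{equation}

If $e=a'$, then $\ell$ depends only on the coordinates in $I$, and on these $\partial_{a'}w$ equals $y_I$. So we take $\Psi_0=\ell\circ\Phi$, which is nonzero. If $e=c'$, write $\ell|_{\cH_0}=\sum_{j\in A\sqcup P}\ell_j$, where $\ell_j$ depends on the $j$-th coordinate. By (V2) we can take
\[
\Psi_{2d(j)}=\ell_j\circ\Phi_*\quad(j\in A\sqcup P),\qquad\Psi_{2d(j)+1}=\ell_j\circ\Phi_1\quad(j\in P).
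\]
Some $\ell_j$ is nonzero, so by the description of the images of $\Phi_*$ and $\Phi_1$, one of these functionals is nonzero. This proves~\eqref{eq:L}.

Let $f=U\omega^{\ell(w^\circ)}$. The function $u=EU$ is locally constant on $X$ with values in $\QQ(\omega)$. The function $U$ depends on $x$ and on the rows of $y^\circ$ indexed by some finite set $D\subseteq F'$. Then $U\circ h_q^{-1}$ depends on $x$ and the rows in $h_qD$, while $L_q$ depends on $x$ and the rows $q(b')^i$.

These three sets of rows are pairwise disjoint when $|\varphi(q)|$ is large. For the first two, this is because $q\mapsto h_q$ is injective on $H'$. The third is separated from them by $\varphi$, since $\varphi(h_qD)=\varphi(D)$. For such $q$, independence of the rows gives
\[
\langle f\circ h_q^{-1},f\rangle_x=u(h_q^{-1}x)\,\overline{u(x)}\int\omega^{L_q}\,d\lambda_x.
\]

If $\Psi_i(0,\cdot)\neq0$ for some $i$, then $L_q$ is uniformly distributed under $\lambda_x$ and the integral vanishes. In this case Lemma~\ref{lem:contract} applies with $M=1$.

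Otherwise, let $\alpha(g_1(b')^i,\gamma)$ be the coefficient of $\rho(g_1,\gamma)$ in $\Psi_i(\rho,0)$, for $g_1\in\Gamma_1$. Then $(e,\alpha)$ is a vertical test, and $L_q=T_q(x)$ by~\eqref{eq:L}. By genericity, Lemma~\ref{lem:contract} applies with the number $M$ of this test.

In either case, an average over $N'$ reduces $\|f\|_2$ by a factor less than $1$ which depends only on $\ell$. Iterating proves the claim.
\end{proof}

We can now conclude. Functions of the form $f=f_0+f_1+\dots+f_p$, where $f_0\in C(Y)$, $Ef_0=0$ and $f_i\in\mathcal A'_{\ell_i}$, are uniformly dense in the kernel of $E$ in $C(Z)$. So it suffices to consider such an $f$. Let $\varepsilon>0$.

Applying Claim~\ref{claim:L2} to one summand after another, we find an average $\av_1$ over $N'$ with $\sum_{i\geq1}\|\av_1f_i\|_2<\varepsilon$. Since $\av_1f_i\in\mathcal A'_{\ell_i}$, the function $G=\sum_{i\geq1}|\av_1f_i|$ belongs to $C(Y)$. By the Cauchy--Schwarz inequality, $EG<\varepsilon$. Claim~\ref{claim:Y} gives an average $\av_2$ with $\|\av_2\av_1f_0\|_\infty<\varepsilon$, and then an average $\av_3$ with $\|\av_3\av_2(G-EG)\|_\infty<\varepsilon$. Therefore
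\[
|\av_3\av_2\av_1f|\leq\varepsilon+\av_3\av_2G\leq3\varepsilon.
\]
Thus $Z\to X$ is tight, and Theorem~\ref{thm:unique} follows.\qed

\subsection{Proof of Theorem~\ref{thm:minimal}}\label{sec:proofminimal}

The group $\Gamma$ has a finite index subgroup $\Delta\cong F_k\times F_l\times\Lambda_0$, where $k,l\geq5$ and $\Lambda_0$ has finite index in $\Lambda$. Both $\Gamma$ and $\Lambda_0$ are finitely presented and residually finite. Hence they have decidable word problem, and their finite quotients can be enumerated. So the profinite completion $W$ of $\Gamma$ is a free effectively closed $\Gamma$-action, the inverse limit of a computable sequence of finite quotients $W_j$.

\begin{lemma}\label{lem:component}
Let $\Gamma\curvearrowright X$ be minimal and effectively closed. Then $X\times W$ contains an effectively closed minimal set $\widetilde X$, and the projection $\widetilde X\to X$ admits a relatively invariant measure.
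\end{lemma}

\begin{proof}
By minimality, a clopen set meets $X$ if and only if finitely many translates of its trace on $X$ cover $X$. This is semi-decidable, and so is the opposite. Hence emptiness is decidable for clopen subsets of $X$, and therefore of $X\times W$. Invariance of a clopen set is then decidable too.

Enumerate the invariant clopen subsets of $X\times W$ as $D_1,D_2,\dots$. Put $C_0=X\times W$. Let $C_n=C_{n-1}\cap D_n$ if this set is nonempty, and $C_n=C_{n-1}$ otherwise. Then $\widetilde X=\bigcap_nC_n$ is nonempty, invariant and effectively closed. Each $D_n$ either contains it or is disjoint from it.

A minimal subset of $X\times W_j$ projects onto $X$, so its right translates by $W_j$ cover $X\times W_j$. Thus $X\times W_j$ is a finite disjoint union of minimal sets, and these are clopen. The image of $\widetilde X$ in $X\times W_j$ is contained in one of them, so it is minimal. As this holds for all $j$, the set $\widetilde X$ is minimal.

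Right translations by $W$ permute the minimal subsets of $X\times W$. So the stabilizer of $\widetilde X$ is a compact group which acts transitively on each fibre of $\widetilde X\to X$ and commutes with $\Gamma$. Its Haar measure induces a relatively invariant measure.
\end{proof}

The action on $\widetilde X$ is free and factors onto $\Gamma/\Delta$. Let $X_0$ be the preimage of the coset $\Delta$. Then $\Delta\curvearrowright X_0$ is free, minimal and effectively closed, and $\widetilde X$ is the induced action $(\Gamma\times X_0)/\Delta$. Theorem~\ref{thm:unique} gives a minimal $\Delta$-SFT $Z_0$ and a factor map $Z_0\to X_0$ with a relatively invariant measure.

The induced action $Z=(\Gamma\times Z_0)/\Delta$ is minimal and factors onto $\widetilde X$, so it is free. The relatively invariant measure extends from $X_0$ to $\widetilde X$ by $\lambda_{gx}=g\lambda_x$. Finally, $Z$ is conjugate to a $\Gamma$-SFT. To see this, mark a coset $g_0\Delta$ by writing at each $g$ the label $\Delta g_0^{-1}g\in\Delta\backslash\Gamma$. Such labellings are characterized by the local rule that, for each generator $s$, the label at $gs$ is the label at $g$ multiplied by $s$. Then write a configuration of $Z_0$ on the marked coset and a blank symbol elsewhere. Composing $Z\to\widetilde X$ with $\widetilde X\to X$ proves Theorem~\ref{thm:minimal}.\qed

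\section{Examples and applications}\label{sec:applications}

\subsection{Invariant measures}

\begin{corollary}\label{cor:examples}
The following groups are measurably self-simulable:
\begin{itemize}
\item $\operatorname{SL}_n(\ZZ)$, $\operatorname{GL}_n(\ZZ)$, $\operatorname{Aut}(F_n)$ and $\operatorname{Out}(F_n)$ for $n\geq5$;
\item the braid groups $B_n$ for $n\geq7$;
\item Thompson's group $V$ and the Brin--Thompson groups $nV$.
\end{itemize}
\end{corollary}

\begin{proof}
These groups are finitely generated and recursively presented. It is shown in~\cite[Section 8]{BSS} that each of them, other than $\operatorname{GL}_n(\ZZ)$, contains a mediated subgroup which is a product of two finitely generated non-amenable groups. Theorems~\ref{thm:measure} and~\ref{thm:mediated} then apply. For $\operatorname{GL}_n(\ZZ)$, use the normal subgroup $\operatorname{SL}_n(\ZZ)$, which is mediated.
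\end{proof}

The same section of~\cite{BSS} provides such a subgroup in Thompson's groups $F$ and $T$ if $F$ is non-amenable. By the recent proof of non-amenability~\cite{OpenAI,KimLodha}, these two groups are measurably self-simulable as well.

\begin{corollary}
A measurably self-simulable group with decidable word problem has a strongly aperiodic SFT which carries an invariant probability measure.
\end{corollary}

\begin{proof}
For $g\neq1$, let $X_g$ be the subshift of all $x\in\kk^\Gamma$ with $x(hg)\neq x(h)$ for every $h$. It has no point fixed by $g$. It has an invariant measure, obtained by colouring the left cosets of $\langle g\rangle$ independently according to a $\langle g\rangle$-invariant law. As the word problem is decidable, $\prod_{g\neq1}X_g$ is effectively closed. It is free and has an invariant measure, and both properties pass to its SFT extension.
\end{proof}

\subsection{Minimal subshifts}

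\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{thm:minimal}.
\begin{enumerate}
\item A minimal $\Gamma$-subshift is a factor of a minimal SFT if and only if its language is decidable.
\item There is a minimal, uniquely ergodic and strongly aperiodic $\Gamma$-SFT.
\end{enumerate}
\end{corollary}

\begin{proof}
A subshift with decidable language is effectively closed, so Theorem~\ref{thm:minimal} gives one direction of (1). Conversely, a sofic subshift is effectively closed. If it is minimal, then its language is decidable by the first paragraph of the proof of Lemma~\ref{lem:component}.

For (2), run the construction of Section~\ref{sec:proofminimal} with $X$ a single point. Then $X_0$ is the closure of $\Delta$ in $W$, which is uniquely ergodic. By Theorem~\ref{thm:unique} so is $Z_0$, and hence so is the induced action $Z$.
\end{proof}

\section{Perspectives and questions}\label{sec:questions}

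\subsection{Other groups}

Lemma~\ref{lem:folded} needs two commuting directions, and every group to which our theorems apply contains a product of two non-amenable groups.

\begin{question}
Is every self-simulable group measurably self-simulable?
\end{question}

In Section~\ref{sec:minimal} we used that the normal subgroups $N$ and $N'$ fix the ambiguity in $y$ and in $w$. For a general group the forest has infinitely many components, which the group permutes, and we do not know how to force them to be independent.

\begin{question}
Does Theorem~\ref{thm:minimal} hold for every product of two finitely generated non-amenable groups with decidable word problem? Does it hold for $\operatorname{SL}_5(\ZZ)$?
\end{question}

\subsection{Other properties of the extension}

Passing to a finite index subgroup may split an ergodic measure, which is why Theorem~\ref{thm:unique} has a condition on the ranks.

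\begin{question}
Does Theorem~\ref{thm:unique} hold for $F_2\times F_2$? Does it hold for actions which are not free?
\end{question}

Theorem~\ref{thm:unique} also suggests a form of Higman's theorem in ergodic theory. For its groups, the missing step is the existence of free, uniquely ergodic, effectively closed models.

\begin{question}
Is every computable ergodic measure-preserving action of $F_5\times F_5$ a measurable factor of a uniquely ergodic SFT?
\end{question}

\end{document}
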